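\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newtheorem*{maintheorem}{Theorem \ref{t:main}}
\newtheorem*{generictheorem}{Theorem \ref{t:generic}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The Bruckner--Garg property is Haar ambivalent]{A short proof that the
Bruckner--Garg property is Haar ambivalent in $C[0,1]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A function $f\in C[0,1]$ has the \emph{Bruckner--Garg property} if its two extreme
level sets are singletons and the ones in between are Cantor sets, apart from a
countable dense set of levels at which one isolated point is added. Balka, Darji and
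Elekes proved that these functions form a \emph{Haar ambivalent} set: neither this set
nor its complement is Haar null in the sense of Christensen.

We give a short and self-contained proof of their theorem. Using Fatou's Lemma and the
Baire Category Theorem, we show that if $\mu$ is any Borel probability measure on
$C[0,1]$, then for the generic $g\in C[0,1]$ the function $f+g$ has the Bruckner--Garg
property for $\mu$ almost every $f$. This contains both the classical Bruckner--Garg
Theorem and one half of the Haar ambivalence. The other half follows from an explicit
formula.
\end{abstract}

\maketitle

\section{Introduction}

An infinite dimensional Banach space carries no Haar measure, but it still has a natural
translation invariant notion of null set. This notion was introduced by Christensen
\cite{C}, and later independently by Hunt, Sauer and Yorke \cite{HSY}. We only need it
in $C[0,1]$, the space of real-valued continuous functions on $[0,1]$ with the supremum
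norm $\|\cdot\|$.

\begin{definition} \label{d:shy}
We call $\mathcal{A}\subset C[0,1]$ \emph{shy}, or \emph{Haar null}, if one can find a
Borel set $\mathcal{B}\supset \mathcal{A}$ and a Borel probability measure $\mu$ on
$C[0,1]$ which vanishes on every translate of $\mathcal{B}$. We call $\mathcal{A}$
\emph{prevalent} if its complement is shy, and \emph{Haar ambivalent} if neither
$\mathcal{A}$ nor its complement is shy.
\end{definition}

We are concerned with the following structure of the level sets.

\begin{definition} \label{d:BG}
A function $f\in C[0,1]$ has the \emph{Bruckner--Garg property} if for some countable
dense subset $D_f$ of $(\min f,\max f)$ the level set $f^{-1}(y)$ is
\begin{enumerate}[(1)]
\item a single point for $y=\min f$ and for $y=\max f$,
\item a Cantor set for $y\in (\min f,\max f)\setminus D_f$,
\item a Cantor set together with one isolated point for $y\in D_f$.
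\end{enumerate}
\end{definition}

The name comes from a classical result of Baire category, see \cite{BG}.

\begin{theorem}[Bruckner--Garg] \label{t:BG}
The generic $f\in C[0,1]$ has the Bruckner--Garg property.
\end{theorem}

Balka, Darji and Elekes showed that the answer is different for prevalence. The next
statement is their main theorem \cite[Theorem~3.3]{BDE}, and our aim is to give it a
simple proof.

\begin{maintheorem}[Balka--Darji--Elekes]
The functions with the Bruckner--Garg property form a Haar ambivalent subset of
$C[0,1]$.
\end{maintheorem}

The proof in \cite{BDE}, which is the only one we know of, rests on several earlier
results. To see that the set is not shy, it invokes a theorem of Darji and White
\cite[Theorem~1.1]{DW} on functions which have prescribed infinite derivatives on a
countable set and knot points everywhere else. This is combined with a criterion from
\cite{BG}, with a prevalence result on local extrema, and with Christensen's theorem
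that shy sets form a $\sigma$-ideal. To see that the set is not prevalent, it invokes
a theorem from \cite{BDE2}, by which non-shy many functions have singleton level sets
at a set of levels of positive Lebesgue measure.

We assume none of these results, nor Theorem~\ref{t:BG}. Definition~\ref{d:shy} asks us
to find a suitable translation for a given measure. For the first half there is no need
to construct one, because the generic translation works.

\begin{generictheorem}
Let $\mu$ be a Borel probability measure on $C[0,1]$. Then for the generic
$g\in C[0,1]$ for $\mu$ almost every $f\in C[0,1]$
$$f+g \textrm{ has the Bruckner--Garg property}.$$
\end{generictheorem}

If $\mu$ is the Dirac measure at $0$ then this is Theorem~\ref{t:BG}. The proof is a
category argument with the perturbations $\varepsilon\sin (nx)$ and $\varepsilon x/n$,
and the measure is handled by a single inequality, Fatou's Lemma. For the second half
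one bad level is enough, and this level may depend on the function. This allows us to
write down the translation in one line.

Let us indicate which ingredients come from earlier work. Lemma~\ref{l:criterion} is
essentially the criterion of Bruckner and Garg, see the proof of \cite[Theorem~3.3]{BG}
and \cite[Lemma~3.4]{BDE}; we prove it in full. The sets $\mathcal{T}_{\alpha,\beta}$
below are taken from the proof of \cite[Lemma~3.8]{BDE}, where they are treated with
piecewise linear perturbations. Adding a linear function goes back to the study of level
sets in different directions in \cite{BG}, and adding a small fast oscillation is the
usual device in category proofs of nowhere differentiability.
Definition~\ref{d:avoidable} is a weakening of the notion of a null-finite set due to
Banakh and Jab{\l}o\'nska \cite{BJ}. Zaj\'{\i}\v{c}ek \cite{Z} used generic functions
to obtain Haar ambivalence results on differentiability. Translating a compact set by
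a function which dominates its oscillation, as in Lemma~\ref{l:singleton}, is a standard
method, compare \cite[Lemma~4]{Z} and \cite[Section~6]{BDE}. We have not found
Theorem~\ref{t:generic} in the literature.

\section{Preliminaries}

A property holds for the \emph{generic} element of $C[0,1]$ if it holds on a countable
intersection of dense open sets. By the Baire Category Theorem such an intersection is
non-empty. We write $\chi_{\mathcal{F}}$ for the characteristic function of a set
$\mathcal{F}$.

A \emph{Cantor set} is a homeomorphic copy of the triadic Cantor set. A non-empty
compact subset of $\mathbb{R}$ which has no isolated points and contains no
non-degenerate interval is a Cantor set, see \cite[Theorem~7.4]{K}. We also use that
every Borel probability measure on $C[0,1]$ gives positive measure to some compact set,
see \cite[Theorem~17.11]{K}.

For $f\in C[0,1]$ let $E_f\subset [0,1]$ be the set of local extremum points of $f$.
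Here the extrema need not be strict, and the endpoints $0$ and $1$ are allowed. We say
that $f$ is \emph{non-decreasing at} $x\in (0,1)$ if for some $r>0$ with
$[x-r,x+r]\subset [0,1]$ we have
\begin{equation} \label{eq:mon}
f(x-s)\leq f(x+t) \quad \textrm{for all } s,t\in [0,r],
\end{equation}
and that $f$ is \emph{monotone at} $x$ if $f$ or $-f$ is non-decreasing at $x$.

\section{Generic translates have the Bruckner--Garg property}

This section is devoted to the following theorem.

\begin{theorem} \label{t:generic}
Let $\mu$ be a Borel probability measure on $C[0,1]$. Then for the generic
$g\in C[0,1]$ for $\mu$ almost every $f\in C[0,1]$
$$f+g \textrm{ has the Bruckner--Garg property}.$$
\end{theorem}

We prepare the proof with two lemmas. The first one is about a single function.

\begin{lemma} \label{l:criterion}
Suppose that $f\in C[0,1]$ is one-to-one on $E_f$ and is monotone at no point of
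$(0,1)$. Then $f$ has the Bruckner--Garg property with
$D_f=f(E_f)\cap (\min f,\max f)$.
\end{lemma}

\begin{proof}
Let $y\in [\min f,\max f]$ and $L=f^{-1}(y)$. Then $L\neq \emptyset$, and $L\cap E_f$
has at most one element. We claim that $L\cap E_f$ is the set of isolated points of $L$.
If $x\in L\cap E_f$, then all points of $L$ close enough to $x$ are in $E_f$ as well,
so they equal $x$. Conversely, if $x$ is isolated in $L$, then near $x$ the function
$f-y$ has constant sign on each side of $x$. Opposite signs would make $f$ monotone at
$x$, so $x\in E_f$. (If $x$ is $0$ or $1$ then there is only one side.)

Hence $L\setminus E_f$ is compact and has no isolated points. It contains no
non-degenerate interval, since the interior points of such an interval would be in
$E_f$. Thus $L\setminus E_f$ is a Cantor set unless $L\subset E_f$.

If $y\in\{\min f,\max f\}$ then $L\subset E_f$, so $L$ is a singleton. Conversely, if
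$L\subset E_f$ then $L=\{x\}$ for some $x\in E_f$. In this case $f-y$ has constant sign
on each component of $[0,1]\setminus \{x\}$, and these signs agree, so
$y\in\{\min f,\max f\}$. This proves (1)--(3) of Definition~\ref{d:BG}.

Every element of $D_f$ is the maximum or the minimum of $f$ on an interval with rational
endpoints, so $D_f$ is countable. Finally, if $\min f<y<\max f$ then $L$ is infinite, so
it contains points $a<b$ arbitrarily close to each other. As $f(a)=f(b)=y$, there is a
point of $E_f$ in $(a,b)$, and by uniform continuity its value is as close to $y$ as we
wish. Therefore $D_f$ is dense in $(\min f,\max f)$.
\end{proof}

The second lemma is the only step of the proof that involves the measure.

\begin{definition} \label{d:avoidable}
A set $\mathcal{F}\subset C[0,1]$ is \emph{avoidable} if for each $\varepsilon>0$ there
are functions $h_1,h_2,\dots\in C[0,1]$ with $\|h_n\|\leq \varepsilon$ such that every
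$f\in C[0,1]$ satisfies $f+h_n\notin \mathcal{F}$ for all large enough $n$.
\end{definition}

\begin{lemma} \label{l:Fatou}
Let $\mathcal{F}\subset C[0,1]$ be closed and avoidable, and let $\mu$ be a Borel
probability measure on $C[0,1]$. Then $\mu(\mathcal{F}-g)=0$ for the generic
$g\in C[0,1]$.
\end{lemma}

\begin{proof}
It suffices to show that $\mathcal{U}_k=\{g: \mu(\mathcal{F}-g)<1/k\}$ is open and dense
for all $k\in\mathbb{N}^+$. For any sequence $g_n\in C[0,1]$, Fatou's Lemma applied to
the functions $f\mapsto 1-\chi_{\mathcal{F}}(f+g_n)$ gives
\begin{equation} \label{eq:Fatou}
\limsup_{n\to \infty} \mu(\mathcal{F}-g_n)\leq
\int \limsup_{n\to \infty} \chi_{\mathcal{F}}(f+g_n) \, \mathrm{d}\mu(f).
\end{equation}
If $g_n\to g$ then the integrand is at most $\chi_{\mathcal{F}}(f+g)$, since
$\mathcal{F}$ is closed. So $g\mapsto \mu(\mathcal{F}-g)$ is upper semicontinuous, and
$\mathcal{U}_k$ is open. Now let $g\in C[0,1]$ and $\varepsilon>0$ be arbitrary, and put
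$g_n=g+h_n$ with $h_n$ as in Definition~\ref{d:avoidable}. Then the integrand in
\eqref{eq:Fatou} is identically zero, so $g+h_n\in \mathcal{U}_k$ for large $n$. As
$\|h_n\|\leq \varepsilon$, this shows that $\mathcal{U}_k$ is dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:generic}]
It is enough to cover the functions violating the hypotheses of Lemma~\ref{l:criterion}
by countably many closed avoidable sets $\mathcal{F}_i$. Indeed, by Lemma~\ref{l:Fatou}
the set $\bigcup_i (\mathcal{F}_i-g)$ is then $\mu$-null for the generic $g$, and
Lemma~\ref{l:criterion} applies to $f+g$ for every $f$ outside this set.

First we consider monotonicity. For a rational $r\in (0,1/2)$ let
$$\mathcal{M}_r=\{f\in C[0,1]: \textrm{\eqref{eq:mon} holds for some } x\in [r,1-r]\}.$$
The sets $\mathcal{M}_r$ and $-\mathcal{M}_r$ cover the functions that are monotone at
some point of $(0,1)$, and by symmetry we only need to deal with $\mathcal{M}_r$. It is
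closed: if $f_j\in \mathcal{M}_r$ and $f_j\to f$, then a subsequence of the
corresponding points $x_j$ converges, and \eqref{eq:mon} passes to the limit.

To see that $\mathcal{M}_r$ is avoidable, take
$$h_n(x)=\varepsilon \sin (nx).$$
Fix $f\in C[0,1]$, and let $n$ be so large that $2\pi/n\leq r$ and
$|f(u)-f(v)|<2\varepsilon$ whenever $|u-v|\leq 4\pi/n$. For any $x\in [r,1-r]$ there are
$s,t\in [0,2\pi/n]$ with $h_n(x-s)=\varepsilon$ and $h_n(x+t)=-\varepsilon$. Then
$(f+h_n)(x-s)>(f+h_n)(x+t)$, and hence $f+h_n\notin \mathcal{M}_r$.

Next we consider local extrema. For rationals $0\leq a<b<c<d\leq 1$ let $\alpha$ be one
of the two functionals $\max_{[a,b]}$ and $\min_{[a,b]}$, let $\beta$ be one of
$\max_{[c,d]}$ and $\min_{[c,d]}$, and let
$$\mathcal{T}_{\alpha,\beta}=\{f\in C[0,1]: \alpha(f)=\beta(f)\}.$$
These countably many closed sets cover the functions $f$ that are not one-to-one
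on~$E_f$. To see that $\mathcal{T}_{\alpha,\beta}$ is avoidable, take
$$h_n(x)=\varepsilon x/n.$$
If $t>0$, then adding $x\mapsto tx$ to a function raises $\alpha$ by at most $tb$ and
$\beta$ by at least $tc$, so it strictly raises $\beta-\alpha$. Thus for every
$f\in C[0,1]$ the sequence $(\beta-\alpha)(f+h_n)$ is strictly decreasing, and
$f+h_n\in \mathcal{T}_{\alpha,\beta}$ for at most one $n$.
\end{proof}

\section{Haar ambivalence of the Bruckner--Garg property}

We now deduce the main theorem.

\begin{theorem}[Balka--Darji--Elekes] \label{t:main}
The functions with the Bruckner--Garg property form a Haar ambivalent subset of
$C[0,1]$.
\end{theorem}

One more lemma is needed, which produces a single bad level.

\begin{lemma} \label{l:singleton}
For every non-empty compact set $\mathcal{K}\subset C[0,1]$ there is a $g\in C[0,1]$
such that no element of $\mathcal{K}+g$ has the Bruckner--Garg property.
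\end{lemma}

\begin{proof}
Let
$$g(x)=x+\sgn (x-1/2) \max_{f\in \mathcal{K}} |f(x)-f(1/2)|.$$
The maximum is continuous in $x$, since $(f,x)\mapsto |f(x)-f(1/2)|$ is uniformly
continuous on the compact set $\mathcal{K}\times [0,1]$. It vanishes at $1/2$, so
$g\in C[0,1]$. Let $f\in \mathcal{K}$ and $y=(f+g)(1/2)$. Then $(f+g)(x)<y$ for $x<1/2$
and $(f+g)(x)>y$ for $x>1/2$. Hence $y$ lies strictly between the minimum and the
maximum of $f+g$, while its level set is the singleton $\{1/2\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\mathcal{A}$ be the set in question. Let $\mu$ be a Borel probability measure on
$C[0,1]$ and let $\mathcal{B}$ be a Borel set containing either $\mathcal{A}$ or its
complement. We have to find a $g\in C[0,1]$ with $\mu(\mathcal{B}-g)>0$.

If $\mathcal{B}\supset \mathcal{A}$, then Theorem~\ref{t:generic} provides a $g$ with
$\mu(\mathcal{B}-g)=1$. If $\mathcal{B}\supset C[0,1]\setminus \mathcal{A}$, then choose
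a compact set $\mathcal{K}$ with $\mu(\mathcal{K})>0$ and take $g$ from
Lemma~\ref{l:singleton}. Then $\mathcal{K}\subset \mathcal{B}-g$, so
$\mu(\mathcal{B}-g)>0$.
\end{proof}

\begin{remark}
Requiring $\|h_n\|\to 0$ in Definition~\ref{d:avoidable} gives the null-finite sets of
\cite{BJ}, and it is proved there that null-finite Borel sets are shy. Closed avoidable
sets, in contrast, need not be shy: the proof of Lemma~\ref{l:singleton} shows that each
$\mathcal{M}_r$ contains a translate of every compact set. It is therefore essential
that the amplitude of $\varepsilon\sin(nx)$ stays fixed as $n\to\infty$.
\end{remark}

\section{An open problem}

Lemma~\ref{l:Fatou} and its proof are valid in every Banach space, so one may try to
strengthen other category theorems in the same way. The following is a variant of
\cite[Problem~7.2]{BDE}. Its case of a Dirac measure is a theorem of Krasinkiewicz
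\cite{Kr} and Levin \cite{L}.

\begin{problem}
Let $K$ be a non-degenerate continuum and let $\mu$ be a Borel probability measure on
$C(K)$. Is it true that for the generic $g\in C(K)$ for $\mu$ almost every $f$ all
components of all level sets of $f+g$ are hereditarily indecomposable?
\end{problem}

\end{document}
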